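# Betti Numbers of Semialgebraic Sets in Quasi-Linear Time, Polylogarithmic in the Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give numerical algorithms for the homology of semialgebraic sets defined by arbitrary Boolean formulas. In fixed dimension $n$, the Betti numbers are computed at a cost quasi-linear in the number $N$ of coefficients and polylogarithmic in the condition number $\kappa$. The torsion coefficients are computed at a quasi-quadratic cost. The bound of Bürgisser, Cucker and Tonelli-Cueto in this regime is $N^{O(n)}\kappa^{O(n^2)}$.

In arbitrary dimension we lower the exponent of their bound from $O(n^2)$ to $O(n)$. The Betti numbers of a random input of degree $D$ cost $N^{1+o(1)}$ whenever the numbers of variables and of polynomials are $D^{o(1)}$. The exponent $1$ of $N$ is optimal.

## 1 Introduction

The classical way to compute the homology of a set defined by $q$ polynomials of degree at most $D$ in $n$ variables is to triangulate it, at cost $(qD)^{2^{O(n)}}$ [BPR]. Numerical algorithms replace this bound by one that involves a condition number $\kappa$. Building on [CKS, BCL], Bürgisser, Cucker and Tonelli-Cueto obtained the bound
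$$\mathrm{size}(\Phi)\,q^{O(n)}(nD\kappa)^{O(n^2)},\tag{1.1}$$
first for lax formulas $\Phi$ [BCT1] and then for all formulas [BCT2]. For random data they derived the bound $\mathrm{size}(\Phi)q^{O(n)}(nD)^{O(n^3)}$.

The input has about $D^n$ coefficients, and about $\log\kappa$ digits of each determine the answer. So (1.1) is far from the amount of data involved, in both $D$ and $\kappa$. We address both gaps.

**Statement of the main result.** Let $n\ge2$. Let $p=(p_1,\dots,p_q)$ be real polynomials in $n$ variables with $\deg p_i\le d_i$, where $d_i\ge1$. Put $D=\max d_i$, and let $N$ be the dimension of the space of such tuples, which we endow with the Weyl norm $\|\cdot\|$. A Boolean formula $\Phi$ in the atoms $p_i<0$, $p_i=0$, $p_i>0$ defines a set $W(p,\Phi)\subseteq\mathbb R^n$. We write $\kappa$ for the condition number $\overline\kappa_{\mathsf{aff}}(p)$ of [BCT1], recalled in §3.1, and we assume $\kappa<\infty$.

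Costs are bit operations on a random access machine. The coefficients are read in floating point, to a relative precision chosen by the algorithm. We assume that their exponents have $O(\log N)$ bits. The constants in exponents written $O(n)$ are absolute.

**Theorem 1.1.** *Fix $n$. Let $\lambda=\log_2(2D\kappa)$ and $T=Cq^{O(n)}\lambda^{c}$, where $C$ and $c$ depend only on $n$.*

*(i) A deterministic algorithm computes a free chain complex whose homology in all degrees $k\ge0$ is that of $W(p,\Phi)$. Its cost is at most $(N+\mathrm{size}(\Phi)\sqrt N)\,T$. The boundary matrices have at most $D^{n/2}T$ rows, columns and nonzero entries.*

*(ii) The Betti numbers, over $\mathbb Q$ or over a fixed prime field, are computed by a Monte Carlo algorithm at cost $\mathrm{size}(\Phi)\,N\,T$. The integral homology groups are computed deterministically at cost $\mathrm{size}(\Phi)\,N^2\,T$.*

*(iii) Let $p$ be uniform in any spherical cap of radius $\rho\le1$ in $\mathbb S^{N-1}$. Then (i) and (ii) hold in expectation with $\log_2(2qD/\rho)$ in place of $\lambda$.*

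**Theorem 1.2.** *Let $n$ be arbitrary. A deterministic algorithm computes a simplicial complex homotopy equivalent to $W(p,\Phi)$, with the following bounds.*

*(i) The integral homology groups are obtained at cost $\mathrm{size}(\Phi)\,(nqD\kappa)^{O(n)}$.*

*(ii) Let $p$ be uniform in $\mathbb S^{N-1}$, let $0<\eta<1$, and put $\Xi=(nq\log_2 2D)^{O(n)}$. With probability at least $1-\eta-(nqD)^{-n}$, the Betti numbers are obtained (Monte Carlo) at cost $\mathrm{size}(\Phi)\,N\,\Xi\,\eta^{-2}$, and the integral homology groups at cost $\mathrm{size}(\Phi)\,N^2\,\Xi\,\eta^{-4}$.*

**Observation 1.3.**

(i) If $nq=D^{o(1)}$, then $\Xi=N^{o(1)}$. In every range, the choice $\eta=(nqD)^{-n}$ gives the weak bound $\mathrm{size}(\Phi)(nqD)^{O(n)}$.

(ii) Both algorithms use only $(n\log(qD\kappa))^{O(1)}$ digits of each coefficient. Neither is given $\kappa$.

(iii) The factors $N$ and $D^{n/2}$ in Theorem 1.1 are optimal, and a power of $\log\kappa$ is unavoidable. See Appendix A.

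**Relations with previous work and new ideas.** The norms introduced in [CET2] improve the probabilistic estimates for (1.1), but the dependence on the condition stays polynomial. Han [Ha] gave an adaptive variant, with a conjectured complexity. Basu [Ba2] computes a fixed number of Betti numbers in singly exponential time.

Replacing a function locally by a polynomial of low degree is an old idea, central in Yomdin's work [Yo]. Moroz [Mo] used it for quasi-linear algorithms in one variable. Diatta and Lerario [DL] showed that Kostlan polynomials behave topologically like polynomials of degree $\sqrt{D\log D}$; see also [An]. Tonelli-Cueto and Tsigaridas have announced condition-based local approximations for zero-dimensional systems. Our truncated Mayer–Vietoris complex over nested triangulations follows Basu [Ba1]. Piecewise linear models of manifolds are studied in [BW], and the probabilistic analysis of subdivision in [CET1].

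Our contribution is to make these ideas work together for arbitrary formulas, at optimal cost. In Theorem 1.1 the mesh of the grid does not depend on $\kappa$. The condition enters only through the degree of an interpolant, hence logarithmically. The grid has about $D^{n/2}$ cells. Only about $D^{n/2}$ monomials matter at each point, and sparse rank computations take quadratic time. So sampling and linear algebra each cost about $D^n$.

**Future work.** We do not obtain the statement one would most want, a bound $(qD)^{O(n)}$ for integral homology that is free of $\kappa$. The exponent $c$ comes from exact triangulation and is very large, while our lower bound for it is only $n/2$. We also do not know whether the torsion can be computed in quasi-linear time.

## 2 Overview of the Algorithm

### 2.1 Homogenization and the grid

Put $f_0=\|p\|X_0$ and $d_0=1$. For $i\ge1$, let $f_i$ be the homogenization of $p_i$ in degree $d_i$. Define
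$$g_i(x)=\frac{f_i(x)}{\|f_i\|\,|x|^{d_i}},\qquad i=0,\dots,q,$$
where $|\cdot|$ is the Euclidean norm. These functions are constant along rays. We identify $\mathbb S^n$ with $\mathbb B=\partial[-1,1]^{n+1}$ by radial projection. Then $W(p,\Phi)$ is homeomorphic to the set where $g_0>0$ and the signs of $g_1,\dots,g_q$ satisfy $\Phi$.

Let $K=32n^2\lceil\sqrt D\rceil$. Cut $\mathbb B$ into $2(n+1)K^n$ *cubes* of side $2/K$. Each cube has coordinates $z\in[-1,1]^n$, and $\nabla$ denotes the derivative in these coordinates. The derivative on the sphere is $\mathrm D$. We often use the inequalities $D^n/n!\le N\le q(D+1)^n$.

### 2.2 The steps

We first replace $g$ by a continuous map $\tilde g$ that is a polynomial of low degree on each cube (§4). A test certifies that the sign sets of $g$ and $\tilde g$ are homeomorphic (§3). In fixed dimension we triangulate exactly inside each cube and assemble a chain complex (§5, §6.1). In arbitrary dimension we approximate $\tilde g$ further, by a piecewise linear map on an adaptive mesh (§6.2).

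### 2.3 Standard tools

**(S)** The sign vectors realized by $m$ rational polynomials of degree at most $d\ge2$ in $k$ variables number $(md)^{O(k)}$. They can be listed at cost $(md)^{O(k)}$ times a polynomial in the bit size. This also decides existential sentences [BPR, Thm. 13.22].

**(T)** In fixed dimension, a triangulation of a compact semialgebraic set, compatible with given semialgebraic subsets, is computed in polynomial time. The output includes formulas for the open simplices. First-order sentences in a fixed number of variables are decided in polynomial time. Here "polynomial" refers to the degrees and the bit length of the formulas [BPR, Thm. 5.43 and Ch. 11], [SS].

**(L)** Consider a matrix with entries in $\{-1,0,1\}$ and at most $M$ rows, columns and nonzero entries. Its Smith form is computed deterministically at cost $M^4\log^{O(1)}M$ [St]. Its rank over a fixed prime field is computed by a Monte Carlo algorithm at cost $M^2\log^{O(1)}M$ [KS], after passing to an extension field. The same holds over $\mathbb Q$: a nonzero minor has $O(M\log M)$ prime factors, so one may reduce modulo a random prime of $O(\log M)$ bits.

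## 3 Condition and stability

### 3.1 The condition number

For a linear map $A$ into $\mathbb R^I$, let $s(A)=\min_{|w|=1}|A^{\mathsf T}w|$. This is zero exactly when $A$ is not surjective. With $\Delta=\mathrm{diag}(\sqrt{d_i})$, the definition in [BCT1] reads
$$\frac1\kappa=\min_{1\le|I|\le n+1}\ \min_{x\in\mathbb S^n}\frac{\sqrt{|f_I(x)|^2+s(\Delta^{-1}\mathrm D_xf_I)^2}}{\|f_I\|},$$
where $I\subseteq\{0,\dots,q\}$ and $f_I=(f_i)_{i\in I}$.

For a map $G$ into $\mathbb R^{q+1}$ and a point $x$ of a given cube, put
$$\beta(G,x)=\min_{1\le|I|\le n+1}\max\{|G_I(x)|,\ s(\nabla G_I(x))\}.$$
If every value and every gradient changes by at most $\varepsilon$, then $\beta$ changes by at most $\sqrt{n+1}\,\varepsilon$.

The radial projection from a facet of $\mathbb B$ has singular values in $[1/(n+1),1]$. Hence
$$K\,s(\nabla G_I)\le s(\mathrm DG_I)\le(n+1)K\,s(\nabla G_I).\tag{3.1}$$
Since $\|f_i\|\le\|f_I\|$ and $d_i\ge1$, we have $|g_I|^2+s(\mathrm Dg_I)^2\ge\kappa^{-2}$. Therefore
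$$\beta(g,x)\ge\frac1{2(n+1)K\kappa}\quad\text{for all }x.\tag{3.2}$$

### 3.2 Lipschitz perturbations

**Lemma 3.1.** *Let $G:\mathbb S^n\to\mathbb R^{q+1}$ be smooth and let $e:\mathbb S^n\to\mathbb R^{q+1}$ be Lipschitz. Suppose that for each $x$ there is a set $I$ such that:*

- *$|e_i(x)|<|G_i(x)|$ for all $i\notin I$;*
- *if $I\neq\varnothing$, then $e_I$ is Lipschitz near $x$ with a constant less than $s(\mathrm D_xG_I)$.*

*Then there is a homeomorphism $h$ of $\mathbb S^n$ with $\mathrm{sgn}(G+e)\circ h=\mathrm{sgn}\,G$.*

*Proof.* Near $x$ use the coordinates $u=(u',u'')$, where $u'=G_I$ and $u''$ is the orthogonal projection onto $\ker\mathrm D_xG_I$. At $x$, the derivative of the point with respect to $u'$ has norm $1/s(\mathrm D_xG_I)$. So on a small closed coordinate box $B$ around $x$, the map $e_I$ is a contraction in $u'$, uniformly in $u''$. We may also assume $|e_i|<|G_i|$ on $B$ for $i\notin I$.

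Cover the sphere by the interiors of finitely many such boxes. Let $\phi_1,\dots,\phi_m$ be a smooth partition of unity subordinate to this cover. The functions
$$\psi=(j+\phi_1+\dots+\phi_k)/J,\qquad 0\le j<J,\quad 0\le k\le m,$$
form a sequence from $0$ to $1$. They take values in $[0,1]$ and have Lipschitz constants $O(1/J)$. Fix $J$ so large that each $\psi e_I$ is a contraction in $u'$ on each box.

Two consecutive functions $\psi,\psi'$ differ only on a compact set $E$ interior to one box $B$. Extend $\psi e_I$ and $\psi'e_I$ from $B$ to $\mathbb R^n$ by composing with the nearest-point projection onto $B$. By the contraction principle, the maps
$$\Psi(u)=(u'+\psi e_I,\ u''),\qquad\Psi'(u)=(u'+\psi'e_I,\ u'')$$
are homeomorphisms of $\mathbb R^n$. They agree outside $E$.

Thus $\Psi'^{-1}\Psi$ is the identity outside $E$, and defines a homeomorphism of the sphere. It carries $(G+\psi e)_I$ to $(G+\psi'e)_I$. The other components have constant signs on $B$. Composing these homeomorphisms gives $h$. ∎

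**Proposition 3.2.** *Let $G_i=g_i/M_i$ with constants $M_i>0$, and let $\hat G:\mathbb B\to\mathbb R^{q+1}$ be continuous. Suppose $\mathbb B$ is covered by finitely many convex polytopes $P$, each inside a cube, with numbers $\varepsilon_P$ such that on $P$:*

- *each $\hat G_i-G_i$ is bounded by $\varepsilon_P$ and is $\varepsilon_P$-Lipschitz in $z$;*
- *$\beta(G,\cdot)>(n+1)^2\varepsilon_P$.*

*Then a homeomorphism of $\mathbb B$ carries each sign set of $g$ to the corresponding sign set of $\hat G$.*

*Proof.* Given $x$, choose $P\ni x$ with the largest $\varepsilon=\varepsilon_P$. Let $I=\{i:|G_i(x)|\le\varepsilon\}$.

Every nonempty $I'\subseteq I$ with $|I'|\le n+1$ has $|G_{I'}(x)|\le\sqrt{n+1}\,\varepsilon$. Hence $s(\nabla G_{I'}(x))>(n+1)^2\varepsilon$. This forces $|I|\le n$. If $I\neq\varnothing$, it also gives $s(\mathrm D_xG_I)>K(n+1)^2\varepsilon$, by (3.1).

Near $x$, the map $(\hat G-G)_I$ is $\sqrt n\,(n+1)K\varepsilon$-Lipschitz on the sphere. So Lemma 3.1 applies. ∎

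## 4 Approximation

### 4.1 Analytic extension and fast evaluation

**Lemma 4.1.** *The function $g_i$ is holomorphic and bounded by $2$ on the complex ball of radius $1/(4\sqrt{d_i})$ around any point of $\mathbb B$.*

*Proof.* Write $d=d_i$, and let $w=a+\mathrm ib$ lie in such a ball. Then $|a|\ge3/4$, so $u=|b|^2/|a|^2\le1/(9d)$. Also $\mathrm{Re}(w\cdot w)=|a|^2-|b|^2>0$, so $(w\cdot w)^{d/2}$ has a holomorphic branch. Cauchy–Schwarz gives $|f_i(w)|\le\|f_i\||w|^d$. Thus
$$|g_i(w)|\le\Big(\frac{1+u}{1-u}\Big)^{d/2}\le e^{du/(1-u)}\le e^{1/8}<2.\qquad∎$$

By Cauchy's inequalities, the Taylor series $g_i=\sum c_\alpha z^\alpha$ on any cube satisfies
$$|c_\alpha|\le2R_i^{-|\alpha|},\qquad R_i=\frac K{4\sqrt{nd_i}}\ge8n.\tag{4.1}$$

**Lemma 4.2.** *After a precomputation of cost $N(nb\log N)^{O(1)}$, each value $g_i(x)$ at a rational point $x\in\mathbb B$ of bit size $O(nb+n\log N)$ is computed within $2^{-b}$ at cost $D^{n/2}(nb)^{O(n)}\log^{O(1)}N$.*

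*Proof.* Put $u=x/|x|$ and $d=d_i$. Then
$$g_i(x)=\sum_{|\alpha|=d}a_\alpha\binom d\alpha^{1/2}u^\alpha,\qquad\sum a_\alpha^2=1.$$
We precompute the numbers $a_\alpha\binom d\alpha^{1/2}$, which are the coefficients of $f_i/\|f_i\|$.

The numbers $\binom d\alpha u^{2\alpha}$ form a multinomial distribution. Let $t=\lceil\sqrt{D(b+n)}\rceil$. By Hoeffding's inequality, the $\alpha$ with $|\alpha_j-du_j^2|>t$ for some $j\in\{1,\dots,n\}$ have total mass at most $2ne^{-2t^2/d}$. By Cauchy–Schwarz they contribute at most $\sqrt{2n}\,e^{-t^2/d}<2^{-b-1}$ to the sum, and we omit them.

At most $(2t+1)^n$ terms remain. Their absolute values add up to at most $1$, again by Cauchy–Schwarz. So it suffices to compute and add them with mantissas of $O(b+\log(nN))$ bits. ∎

### 4.2 Interpolation

**Proposition 4.3.** *Given $r\ge2$, one computes at cost $qD^n(nr)^{O(n)}\log^{O(1)}N$ a continuous map $\tilde g:\mathbb B\to\mathbb R^{q+1}$ with the following properties. On each cube, $\tilde g_i$ is a rational polynomial in $z$, of degree at most $r$ in each variable, with coefficients of $(nr)^{O(1)}$ bits. Moreover,*
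$$|\tilde g_i-g_i|\le5\cdot2^{-r}\quad\text{on the complex polydisc }|z_j|\le2.\tag{4.2}$$
*In particular, values and gradients on the cube differ by at most $\varepsilon_r=5n2^{-r}$.*

*Proof.* Let $\Pi$ be tensor interpolation at $r+1$ equally spaced nodes in each coordinate, including $\pm1$. In one variable, Newton's formula gives
$$|\Pi z^k|\le\sum_j\binom kj3^j=4^k\qquad\text{for }|z|\le2.$$
Indeed, the $j$th divided difference of $z^k$ is a sum of $\binom kj$ monomials in the nodes, and the $j$th Newton polynomial is bounded by $3^j$.

Hence $|z^\alpha-\Pi z^\alpha|\le2\cdot4^{|\alpha|}$ on the polydisc, and this difference is zero when $|\alpha|\le r$. At most $n^k$ indices have $|\alpha|=k$. So (4.1) yields
$$|g_i-\Pi g_i|\le\sum_{k>r}n^k\cdot2(8n)^{-k}\cdot2\cdot4^k=4\cdot2^{-r}.$$

Each Lagrange basis polynomial is bounded by $(3r/2)^{nr}$ on the polydisc. Rounding the values at the nodes to $b=O(nr\log r)$ bits therefore adds an error of at most $2^{-r}$.

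We compute one rounded value per node, by Lemma 4.2, and use it in every cube containing that node. Two interpolants then agree on a common face, so $\tilde g$ is continuous. There are $D^{n/2}(nr)^{O(n)}$ nodes, which gives the cost. The gradient bound follows from (4.2) by Cauchy's inequality. ∎

## 5 Topology

### 5.1 Order complexes and collars

**Lemma 5.1.** *Let $X$ be a union of open cells of a finite regular cell complex. The order complex $\Delta(X)$ of these cells is a deformation retract of $X$.*

*Proof.* In the barycentric subdivision, $X$ is the union of the open simplices whose largest vertex is a cell of $X$. Shrink to zero the barycentric coordinates of all vertices that are not cells of $X$, and renormalize. The largest vertex keeps positive weight, so the point stays in $X$. ∎

In the rest of this section, $\tilde g$ is a map from Proposition 4.3 that satisfies the conclusion of Proposition 3.2. Order the signs by $0<+$ and $0<-$, and order sign vectors componentwise. Put
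$$S_\sigma=\{\mathrm{sgn}\,\tilde g=\sigma\},\qquad A_{\sigma,j}=\{\mathrm{sgn}\,\tilde g_j\le\sigma_j\},\qquad A_\sigma=\bigcap_jA_{\sigma,j}.$$
The last two sets are closed. Call $\sigma$ *realized* if $S_\sigma\neq\varnothing$.

**Lemma 5.2.** *A realized $\sigma$ has at most $n$ zero entries. If $S_\sigma\subseteq X\subseteq A_\sigma$, then $X\hookrightarrow A_\sigma$ is a homotopy equivalence.*

*Proof.* We may replace $\tilde g$ by $g$. By (3.2), the $g_j$ that vanish at a point have independent differentials there. This proves the first claim.

It also shows that $Z=\{g_j=0\text{ whenever }\sigma_j=0\}$ is a compact manifold. A partition of unity gives a vector field $v$ on $Z$ such that $\sigma_j\,\mathrm Dg_j(v)>0$ at every point of $A_\sigma$ where $g_j=0$ and $\sigma_j\ne0$. For every positive time, the flow of $v$ maps $A_\sigma$ into $S_\sigma$. The time-one map is thus a homotopy inverse of the inclusion. ∎

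### 5.2 Local cell decompositions

Fix $n$ for the rest of this section. Call a set $J\subseteq\{0,\dots,q\}$ *small* if $1\le|J|\le2n+2$.

**Proposition 5.3.** *For all small $J$ there are regular cell decompositions $\mathcal K_J$ of $\mathbb B$ such that:*

- *$\mathcal K_J$ is compatible with the faces of the cubes and with the signs of $\tilde g_j$ for $j\in J$;*
- *$\mathcal K_J$ refines $\mathcal K_{J'}$ whenever $J'\subseteq J$;*
- *each cube contains $(r\log2D)^{O_n(1)}$ cells of $\mathcal K_J$.*

*These complexes, with their boundary and subdivision maps, are computed at cost $D^{n/2}q^{O(n)}(r\log2D)^{O_n(1)}$.*

*Proof.* Consider the pairs $(F,J)$, with $F$ a closed face of a cube and $J$ small. Call $(F',J')\ne(F,J)$ a *predecessor* of $(F,J)$ if $F'\supseteq F$ and $J'\subseteq J$.

Process the pairs in increasing order of $|J|-\dim F$. Use (T) to find a triangulation $T_{F,J}$ of $F$ compatible with the faces of $F$, with the signs of $\tilde g_J$, and with the open simplices of all predecessors. The number of predecessors and the depth of this recursion are bounded in terms of $n$. So each triangulation has size and cost polynomial in $r\log2D$.

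The cells of $\mathcal K_J$ are the open simplices of $T_{F,J}$ that lie in the relative interior of $F$, for all $F$. The closure of such a cell is a closed ball, whose boundary is a union of open simplices of $T_{F,J}$ of lower dimension. Each of these either is a cell, or lies in the relative interior of a proper face $F''$ of $F$. In the second case it is a union of cells coming from $T_{F'',J}$. Hence $\mathcal K_J$ is a regular cell complex. The refinement property holds by construction.

Incidences and inclusions between cells are decided by (T) inside one cube. Orientations, boundary maps and subdivision maps follow by linear algebra inside one closed cell. ∎

### 5.3 The chain complex

Let $\mathcal U$ be the set of realized $\sigma$ such that $\sigma_0=+$ and $(\sigma_1,\dots,\sigma_q)$ satisfies $\Phi$. Then $S=\bigcup_{\sigma\in\mathcal U}S_\sigma$ is homeomorphic to $W(p,\Phi)$.

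Let $B_\sigma$ be the union of the closed cubes that meet $A_\sigma$, and put
$$Y_{\sigma,J}=B_\sigma\cap\bigcup_{j\in J}A_{\sigma,j}.$$
This set increases with $\sigma$ and with $J$. For small $J$ it is a subcomplex of $\mathcal K_J$. Define
$$\mathfrak C=\bigoplus_{\sigma^0<\dots<\sigma^k\text{ in }\mathcal U}\ \ \bigoplus_{J\text{ small}}\ \ \bigoplus_\ell C_\ell(Y_{\sigma^0,J};\mathcal K_J),$$
where the displayed summand has degree $k+\ell-|J|+1$. There are three commuting differentials:

- $\partial$ is the cellular boundary.
- $\partial'$ is the alternating sum of the omissions of one $\sigma^i$. Omitting $\sigma^0$ uses the inclusion $Y_{\sigma^0,J}\subseteq Y_{\sigma^1,J}$.
- $\partial''$ adds one element to $J$, with the Čech sign, by inclusion and subdivision. It is zero when $|J|=2n+2$.

The differential of $\mathfrak C$ is $\partial'+(-1)^k\partial+(-1)^{k+\ell}\partial''$.

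**Theorem 5.4.** *$H_i(\mathfrak C)\cong H_i(S;\mathbb Z)$ for all $i\ge0$.*

*Proof.* Fix a triangulation $\mathcal K$ that refines all the $\mathcal K_J$ and is compatible with all the $S_\sigma$. It is used only in this proof. Subdivision is a quasi-isomorphism on each summand, so we may use chains of $\mathcal K$ throughout.

*Step 1: allow all nonempty $J$.* By Lemma 5.2 we have $k\le n$, and clearly $\ell\le n$. So the added summands have degree at most $-2$. They form a subcomplex whose quotient is $\mathfrak C$. The homology in degrees $i\ge0$ is therefore unchanged.

*Step 2: eliminate $J$.* For each $\sigma$ we claim that the sequence
$$0\to C(A_\sigma)\to\bigoplus_{|J|=1}C(Y_{\sigma,J})\to\bigoplus_{|J|=2}C(Y_{\sigma,J})\to\cdots$$
is exact. It splits as a direct sum over the cells $e\subseteq B_\sigma$. Put $L=\{j:e\not\subseteq A_{\sigma,j}\}$. Then $e$ occurs in $Y_{\sigma,J}$ exactly when $J\not\subseteq L$.

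These occurrences form the cochain complex of the simplex on $\{0,\dots,q\}$ relative to its face $L$. That complex is acyclic if $L\ne\varnothing$. If $L=\varnothing$, that is, if $e\subseteq A_\sigma$, its cohomology is one copy of $\mathbb Z$, at $|J|=1$. This proves the claim.

The sequence is natural in $\sigma$. So we are reduced to the double complex $\bigoplus_{\sigma^0<\dots<\sigma^k}C(A_{\sigma^0})$.

*Step 3: eliminate the chains.* By Lemmas 5.1 and 5.2, the natural maps
$$C(A_\sigma)\to C(\Delta(A_\sigma))\leftarrow C(\Delta(S\cap A_\sigma))$$
are quasi-isomorphisms for $\sigma\in\mathcal U$. It remains to show that the augmentation
$$\bigoplus_{\sigma^0<\dots<\sigma^k}C(\Delta(S\cap A_{\sigma^0}))\to C(\Delta(S))$$
is a quasi-isomorphism.

Take a simplex of $\Delta(S)$ whose largest cell lies in $S_\tau$. It occurs in a summand exactly when $\sigma^0\ge\tau$. Its occurrences thus form the chain complex of the poset $\{\sigma\in\mathcal U:\sigma\ge\tau\}$. This poset has the least element $\tau$, so it is contractible. Hence the augmentation is a quasi-isomorphism, and Lemma 5.1 finishes the proof. ∎

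## 6 Algorithms

### 6.1 Fixed dimension

> **Algorithm Complex**
> 1. For $r=2,4,8,\dots$ compute $\tilde g$ by Proposition 4.3, until $\beta(\tilde g,x)\ge2(n+1)^2\varepsilon_r$ for all cubes and all their points $x$.
> 2. For each cube, list the sign vectors of $\tilde g$ realized on it. Deduce $\mathcal U$ and the sets $B_\sigma$.
> 3. Compute the complexes $\mathcal K_J$ and return $\mathfrak C$.

**Proposition 6.1.** *Algorithm Complex satisfies Theorem 1.1(i).*

*Proof.* If the test in Step 1 succeeds, then $\beta(g,\cdot)>(n+1)^2\varepsilon_r$. So Proposition 3.2 applies with $M_i=1$, and Theorem 5.4 gives correctness.

The test succeeds once $\beta(g,\cdot)\ge3(n+1)^2\varepsilon_r$. By (3.2), this happens with $r=O(\lambda)$. Failure of the test for one cube and one set $I$ is an existential sentence in at most $2n+1$ variables, which (S) decides. Step 1 thus costs at most $NT$.

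By (S), each cube carries $(qr)^{O(n)}$ sign vectors. A cube lies in $B_\sigma$ exactly when it carries some $\tau\le\sigma$, and there are at most $3^n$ sign vectors above each $\tau$. So there are at most $D^{n/2}T$ pairs consisting of some $\sigma$ and a cube in $B_\sigma$. Step 2 evaluates $\Phi$ at most that many times.

The number of chains starting at a given $\sigma^0$ is bounded in terms of $n$, and there are $q^{O(n)}$ small sets $J$. By Proposition 5.3, $\mathfrak C$ has rank at most $D^{n/2}T$. The boundary of each generator has $q\lambda^{O_n(1)}$ terms, with coefficients $\pm1$. Enlarging the constants in $T$ gives the stated bounds. ∎

### 6.2 Arbitrary dimension

Let $\mathcal T_\ell$ be the Freudenthal triangulation of $\mathbb B$ with mesh $2^{1-\ell}$ in the coordinates $z$. These triangulations are nested. Each $n$-simplex has $2^n$ children, meets $n^{O(n)}$ others of its level, and has an edge parallel to each coordinate axis of its cube. Fix one vertex $v_P$ of each $n$-simplex $P$.

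Write $\tilde g_i=\sum\tilde c_\alpha z^\alpha$ on each cube. For even $r$, put
$$M_i=5n2^{-r/2}+\max_{\text{cubes}}\sum_\alpha|\alpha|^2|\tilde c_\alpha|,\qquad\tilde G_i=\tilde g_i/M_i,\qquad G_i=g_i/M_i.$$
Then the gradient and the Hessian of $\tilde G_i$ have norm at most $1$. The values and gradients of $\tilde G_i$ and $G_i$ differ by at most $2^{-r/2}$. By (4.2) and Cauchy's inequalities,
$$M_i\le\max_{\text{cubes}}\sum_\alpha|\alpha|^2|c_\alpha|+2^{O(n)-r/2}.\tag{6.1}$$

Let $\Lambda=20(n+1)^4$. Call an $n$-simplex $P$ of level $\ell$ *good* if $\beta(\tilde G,v_P)\ge\Lambda2^{-\ell}$, and *bad* otherwise. This is decided by exact rational linear algebra.

> **Algorithm Subdivide**
> 1. Start with $r=2\lceil a\,n\log_2(nqD)\rceil$, where $a$ is a large absolute constant. Compute $\tilde G$.
> 2. Examine all $n$-simplices of level $0$, and recursively the children of the bad ones. Let $\mathcal B_\ell$ be the union of the bad simplices examined at level $\ell$. If $\mathcal B_{r/2}\ne\varnothing$, double $r$, recompute $\tilde G$ and repeat this step.
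> 3. Let $\hat G^0$ be the linear interpolant of $\tilde G$ on $\mathcal T_0$. Let $\hat G^{\ell+1}$ be linear on $\mathcal T_{\ell+1}$, equal to $\tilde G$ at the vertices in $\mathcal B_\ell$ and to $\hat G^\ell$ at the others. Let $\hat G$ be the last of these maps.
> 4. Starting from $\mathcal T_0$, for $\ell=0,1,\dots$ subdivide all faces of the $n$-simplices of level $\ell$ that meet $\mathcal B_\ell$. Cut the resulting open simplices by the signs of $\hat G$.
> 5. Return the order complex of the cells on which $\hat G_0>0$ and $\Phi$ holds.

**Proposition 6.2.** *The output is homotopy equivalent to $W(p,\Phi)$. There is $\ell^*=O(\log(nD\kappa))$ such that no examined simplex of level $\ell\ge\ell^*$ is bad. If the final run finds $m$ bad simplices, the output has $(K^n+m)(nq)^{O(n)}$ simplices. That run costs $\mathrm{size}(\Phi)(K^n+m)(nqr)^{O(n)}$, beyond the computation of $\tilde g$.*

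*Proof.* *Approximation.* On an examined simplex of level $\ell$, the map $\hat G^\ell$ interpolates $\tilde G$. By the Hessian bound, the error in each component is at most $2n4^{-\ell}$. Partial derivatives of the interpolant are difference quotients along edges, so the error in each gradient is at most $2n2^{-\ell}$.

It follows that the components of $\hat G^{k+1}-\hat G^k$ are bounded by $2n4^{-k}$ at all vertices. Their gradients are therefore bounded by $4n^{3/2}2^{-k}$. Now let $P$ be a good examined simplex of level $\ell\le r/2$. Summing over $k\ge\ell$, we find that on $P$ the components of $\hat G-G$ and their Lipschitz constants are at most $\varepsilon_P=11n^22^{-\ell}$.

On $P$, the values and gradients of $G$ differ from those of $\tilde G$ at $v_P$ by at most $(2\sqrt n+1)2^{-\ell}$. Hence on $P$ we have
$$\beta(G,\cdot)\ge(\Lambda-3(n+1))2^{-\ell}>(n+1)^2\varepsilon_P.$$
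The good examined simplices cover $\mathbb B$, so Proposition 3.2 applies.

*Cells.* A simplex of level $\ell$ that meets $\mathcal B_\ell$ has a parent that meets $\mathcal B_{\ell-1}$. So Step 4 is well defined. On a simplex of level $\ell$ that misses $\mathcal B_\ell$, the map $\hat G=\hat G^\ell$ is affine. The cells of Step 4 are thus relatively open convex polytopes, and their closures are unions of cells. They form a regular cell complex, and Lemma 5.1 gives correctness.

*Termination.* By (4.1) and (6.1) we have $M_i\le2$. So $\beta(G,\cdot)\ge\beta(g,\cdot)/2$, and (3.2) gives $\ell^*$.

*Size.* Step 4 creates $(K^n+m)n^{O(n)}$ simplices. Each is cut into $(nq)^{O(n)}$ cells, which (S) lists. Their incidences are read from the signs of $\hat G$ and of the barycentric coordinates.

To count chains of cells, fix the least cell $e$ of a chain, and let $\ell$ be the level of its simplex. No simplex of level $\ell$ containing $e$ was subdivided. So on these $n^{O(n)}$ simplices $\hat G$ is affine, and $\mathcal T_\ell$ cut by the signs of $\hat G$ refines our complex. Each chain starting at $e$ lifts to a chain of this refinement, and the lift determines it.

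A cell of the refinement has at most $q+n+2$ facets. Hence each simplex contains $(nq)^{O(n)}$ chains. All numbers involved have $(nr)^{O(1)}$ bits, and the cost bound follows. ∎

## 7 Random Data and Proof of the Main Result

### 7.1 The tail of the condition number

By [BCT1, §7], $\kappa\le4D\|p\|/d(p,\Sigma)$, where $\Sigma$ is the zero set of a nonzero homogeneous polynomial of degree $\delta\le(nqD)^{O(n)}$. By [BCLo], if $p$ is uniform in a cap of radius $\rho\le1$, then $\|p\|/d(p,\Sigma)\ge t$ has probability $O(\delta N/(\rho t))$. Therefore
$$\mathrm{Prob}\{\kappa\ge t\}\le\frac{(nqD)^{O(n)}}{\rho\,t}.\tag{7.1}$$
Averaging over the center of the cap gives the same bound, with $\rho=1$, for the uniform distribution on the sphere.

### 7.2 The number of bad simplices

**Proposition 7.1.** *Let $p$ be uniform in $\mathbb S^{N-1}$. There is an event $E$ of probability at least $1-(nqD)^{-n}$ on which Subdivide makes a single run, and the number $m$ of bad simplices satisfies $\mathbb E[m\mathbf 1_E]\le D^{n/2}\,\Xi$.*

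*Proof.* The maps $g_i$ are invariant under scaling, so we may take $p$ standard Gaussian for the Weyl norm. Put $\gamma_0=g_0$ and $\gamma_i=\|f_i\|g_i$ for $i\ge1$. Let $\Gamma_i=\mathrm D\gamma_i/\sqrt{d_i}$. By orthogonal invariance, at each point the pairs $(\gamma_i,\Gamma_i)$ with $i\ge1$ are independent standard Gaussian vectors in $\mathbb R^{1+n}$. Below, $\Theta$ denotes various quantities of the form $(n\log_2(nqD))^{O(1)}$.

For $i\ge1$, each Taylor coefficient $\|f_i\|c_\alpha$ of $\gamma_i$ is a linear form in $f_i$. By (4.1), it is Gaussian with standard deviation at most $2R_i^{-|\alpha|}$. Let $E$ be the event that:

- $\kappa$ and all the $\|f_i\|$ are at most $(nqD)^{O(n)}$;
- $\|f_i\||c_\alpha|\le\Theta|\alpha|R_i^{-|\alpha|}$ for all cubes, all $i\ge1$ and all $\alpha\ne0$.

By (7.1), Gaussian tail bounds and a union bound, $E$ has the stated probability. For large $a$, Proposition 6.2 shows that on $E$ there is a single run.

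Write $\gamma_i=m_iG_i$. On $E$, (6.1) gives
$$m_i\le\Theta\sqrt{d_i}/K\qquad(0\le i\le q),$$
where for $i=0$ we use (4.1) directly. In particular $|\Gamma_i|\le\Theta$.

Suppose that $E$ holds and $P$ is bad of level $\ell\le r/2$. By (3.1), there is a set $I$ of size $k\le n+1$ such that, at $v_P$,
$$|\gamma_I|\le t\quad\text{and}\quad s(\Gamma_I)\le t,\qquad\text{where }t=\Theta2^{-\ell}.$$
We may assume $t\le1/4$, since otherwise the bound we are about to prove is trivial.

Take a unit vector $w$ with $|\sum w_i\Gamma_i|\le t$. Then $|w_i|\ge1/\Theta$ for some $i\in I\setminus\{0\}$. This is clear if $0\notin I$. If $0\in I$, it follows from $|\Gamma_0|=\sqrt{1-\gamma_0^2}\ge3/4$ and $|\Gamma_i|\le\Theta$.

So some Gaussian row $\Gamma_i$ lies within $\Theta t$ of the span of the other $k-1$ rows. For fixed $I$ and $i$, this has probability at most $(\Theta t)^{n-k+1}$. The values $\gamma_j$ are independent of the rows.

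If $0\notin I$, the condition $|\gamma_I|\le t$ has probability at most $t^k$. If $0\in I$, the random components contribute at most $t^{k-1}$. In that case the condition $|\gamma_0(v_P)|\le t$ holds for only a fraction $O(nt)$ of the simplices of level $\ell$.

There are $n^{O(n)}K^n2^{\ell n}$ simplices of level $\ell$, and $q^{O(n)}$ sets $I$. The expected number of bad ones on $E$ is therefore at most
$$(nq)^{O(n)}K^n2^{\ell n}(\Theta2^{-\ell})^{n+1}\le D^{n/2}\,\Xi\,2^{-\ell}.$$
Summing over $\ell$ proves the claim. ∎

### 7.3 Proof of the Main Result

*Proof of Theorem 1.1.* Part (i) is Proposition 6.1. For (ii), apply (L) to the boundary matrices, with $M=D^{n/2}T$, and use $D^n\le n!N$. For (iii), the bound (7.1) gives
$$\mathrm{Prob}\{\lambda\ge C\log_2(2qD/\rho)+t\}\le2^{-t}.$$
So every fixed moment of $\lambda$ is bounded by a constant times the same power of $\log_2(2qD/\rho)$. ∎

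*Proof of Theorem 1.2.* By Proposition 6.2, each run examines at most $n^{O(n)}K^n2^{\ell^*n}=(nD\kappa)^{O(n)}$ simplices. The last run has $r=O(n\log(nqD\kappa))$. Propositions 4.3 and 6.2 and (L) give (i).

For (ii), combine Proposition 7.1 with Markov's inequality. With probability at least $1-\eta-(nqD)^{-n}$ there is a single run, and the output has $M\le D^{n/2}\Xi/\eta$ simplices. Computing $\tilde g$ costs $D^n\Xi$. Since $\log M\le\Theta$ on $E$ and $D^n\le n!N$, the two bounds follow from (L). ∎

## A Lower bounds

**Proposition A.1.** *Fix $n$, let $q=1$, and let $D$ be even and large.*

*(a) Suppose an algorithm decides whether $\{p\le0\}$ is empty, for all $p$ with $\kappa<\infty$, with error probability at most $1/3$. Then on some input with $\kappa\le\sqrt{2N}$ it reads at least $N/3$ coefficients on average.*

*(b) For $\log_2D\le L\le D$ there is $p$ with $\lambda=O(L)$ such that $\{p\ge0\}$ has $\Omega((DL)^{n/2})$ connected components.*

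*Proof.* We use the inequality $\|f\|\le\sqrt N\max|f(z)|$, where $z$ ranges over the complex unit sphere [CET2, §2].

(a) Take $p=(1+|X|^2)^{D/2}$. Its homogenization equals $1$ on $\mathbb S^n$ and has norm at most $\sqrt N$. So $\kappa\le\sqrt{2N}$, and $\{p\le0\}$ is empty.

For any monomial $X^\alpha$ and large $t$, the polynomial $p-tX^\alpha$ is negative at $(1,\dots,1)$. By Sard's theorem on the sphere and on its equator, it has finite condition for almost all $t$. So on input $p$ the algorithm must read each coefficient with probability at least $1/3$.

(b) Let $k$ be the largest even integer not above $\sqrt{DL}/4$. Let $T_k$ be the Chebyshev polynomial. On $\mathbb S^n$ consider
$$h=\sum_{j=1}^nT_k(x_j)-n+\tfrac12 .$$
We have $|h|\le2n$. The hyperplanes on which some $T_k(x_j)=-1$ cut out $\Omega(k^n)$ boxes in the region $x_0>0$, $|x_j|\le1/(2\sqrt n)$. On the boundary of each box $h\le-3/2$, and at some interior point $h=1/2$.

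Since $h$ is even, it is the restriction of a form $f$ of degree $D$. Up to a phase, a complex unit vector $z$ with $z\cdot z\ne0$ equals $(\cosh2u)^{-1/2}(\cosh u\,e_1+\mathrm i\sinh u\,e_2)$, with $e_1,e_2$ real orthonormal and $u\ge0$. On the great circle through $e_1$ and $e_2$, the function $h$ is a trigonometric polynomial of degree at most $k$. Bernstein's inequality gives
$$|f(z)|\le2n\,e^{ku}(\cosh2u)^{-D/2}\le2n\,e^{k^2/(2D)}.$$
The last step uses $\log\cosh y\ge\min\{y,y^2\}/4$ and $k\le D/4$. Hence $\log\|f\|=O(L)$.

Apply (7.1) to the cap of radius $1/(4\|f\|)$ around $f/\|f\|$. It yields a form within distance $1/4$ of $f$ whose dehomogenization $p$ has $\lambda=O(L)$. This form differs from $h$ by at most $1/4$ on $\mathbb S^n$. So each box contains a component of $\{p\ge0\}$. ∎
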